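\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[numbers]{natbib}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Reps}{\mathcal{R}_{\epsilon}}
\newcommand{\Rmax}{\mathcal{R}_{\max}}

\title{A Short Proof of Explicit Rate Bounds for\\ Random Walk Metropolis-Hastings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya and Jones gave explicit upper and lower bounds on the geometric rate of convergence of random walk Metropolis-Hastings when the target is superexponentially light and satisfies a cone condition. A short, self-contained proof of their theorem is given, with their constants unchanged. The tails are handled by one integral along rays and the center by a midpoint inequality. No analysis of the contours of the target, minorization condition, or general drift and minorization theorem is needed. The rate and the prefactor obtained are smaller than the original ones.
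\end{abstract}

\section{Introduction}
\label{sec:intro}

Random walk Metropolis-Hastings (RWMH) \cite{hastings, metropolis} is a standard way to simulate from a distribution $F$ on $\R^p$ whose density $f$ is known up to a constant. How far its output can be trusted depends on how quickly the chain forgets its starting point. A Markov kernel $P$ is called $(M,\rho)$-geometrically ergodic, with $M$ a finite function and $0<\rho<1$, if
\begin{equation}
\label{eq:ge}
\|P^n(x,\cdot)-F\|_{TV}:=\sup_S|P^n(x,S)-F(S)|\le M(x)\rho^n \qquad\text{for all } x \text{ and } n .
\end{equation}
Conditions on $f$ under which some such pair exists are classical \cite{jarner, mengersen, roberts}. Bhattacharya and Jones \cite[Theorem 3]{bj} gave explicit values for superexponentially light targets whose acceptance regions contain a cone of fixed size. Their theorem is the subject of this paper.

The proof in \cite{bj} is a quantitative version of the argument of Jarner and Hansen \cite{jarner} and takes six lemmas and four propositions. The contours of $f$ are shown to separate the acceptance and rejection regions. Each of these regions is cut into four pieces, and a volume estimate from \cite{jarner} is used for the pieces near the contour. The resulting drift condition and a minorization condition are then passed to a theorem of Rosenthal \cite[Theorem 12]{rosenthal}.

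The proof given here starts from the identity
\begin{equation}
\label{eq:identity}
f(x)\wedge f(y)=\sqrt{f(x)f(y)}\;e^{-|U(y)-U(x)|/2}, \qquad U=-\log f .
\end{equation}
On a ray where $U$ has slope at least $\ell$, the exponential factor integrates to at most $4/\ell$, wherever the contour through $x$ may cross the ray. This observation (Lemma~\ref{lem:ray}) replaces the whole contour analysis. Together with a midpoint inequality on a ball it gives a spectral gap, and \eqref{eq:ge} follows (Proposition~\ref{prop:gap}). What remains is a comparison of constants. The only outside tools are textbook ones, such as Plancherel's theorem.

Several ingredients have been used before. The cone and the use of radial monotonicity are due to \cite{jarner}. Herv\'e and Ledoux \cite{herve} used the exponential factor in \eqref{eq:identity} to bound the essential spectral radius for finite range proposals on $\R$, and noted its connection with the drift function $f^{-1/2}$. Combining a tail inequality with a local Poincar\'e inequality is the method of \cite{bakry}, adapted to Markov chains in \cite{alpw-poincare, taghvaei}, and the midpoint inequality is a path argument in the style of \cite{diaconis}. Slicing $f(x)\wedge f(y)$ by levels comes from positivity proofs \cite{baxendale, rudolf}, and the first accepted move serves as a warm start in \cite{alpw, belloni}. The argument for the lower bound is that of \cite{brown}. Much sharper rates are known under isoperimetric and smoothness assumptions \cite{alpw, power}, which are not made here.

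Section~\ref{sec:ge} gives a criterion for geometric ergodicity, and Section~\ref{sec:rate} deduces the theorem of \cite{bj} from it. Proofs are collected in the appendices.

\section{Geometric Ergodicity of RWMH}
\label{sec:ge}

Throughout, $f=e^{-U}$ is a positive, continuously differentiable probability density on $\R^p$, and the proposal $Q(x,\cdot)$ has density $q(x,y)=q(\|x-y\|)$. Write
\[
\alpha(x,y)=1\wedge\frac{f(y)}{f(x)},\qquad a(x)=\int\alpha(x,y)q(x,y)\,dy,
\]
so that the RWMH kernel is
\[
P(x,dy)=\alpha(x,y)q(x,y)\,dy+(1-a(x))\,\delta_x(dy).
\]
The closed ball with center $x$ and radius $s$ is $B(x,s)$, and $|S|$ is the Lebesgue measure of a set $S$. The \emph{radial slope} of $U$ at $y\neq0$ is $\langle y/\|y\|,\nabla U(y)\rangle$.

\begin{assumption}
\label{assm:q}
The function $q:[0,\infty)\to(0,\infty)$ is non-increasing.
\end{assumption}

In particular, $q(s)|B(0,s)|\le1$ for all $s$. The tails of the target enter through
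\[
J_R(x)=\int_{\|y\|>R}q(x,y)\,e^{-|U(y)-U(x)|/2}\,dy ,
\]
which the following lemma shows to be small when $U$ is steep.

\begin{lemma}
\label{lem:ray}
Suppose the radial slope of $U$ is at least $\ell>0$ outside $B(0,R)$. Then for all $x\in\R^p$ and $s>0$,
\[
\int_{B(x,s)\setminus B(0,R)}e^{-|U(y)-U(x)|/2}\,dy\le\frac{4}{\ell}\cdot\frac{p\,|B(0,s)|}{s}.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:ray}.
\end{proof}

The chain converges geometrically once $J_R$ stays below the acceptance probability by a fixed amount in the tails.

\begin{proposition}
\label{prop:gap}
Let Assumption~\ref{assm:q} hold and let $B=B(0,R)$ with $R>0$. Suppose $c,w>0$ satisfy
\[
a(x)-J_R(x)\ge c\quad\text{for } x\notin B,
\qquad\qquad
w\le q(R)\,|B|\,\frac{\min_B f}{\max_B f}.
\]
If $\gamma=2^{-p-5}cw$, then for all $x\in\R^p$ and $n\ge0$,
\[
\|P^n(x,\cdot)-F\|_{TV}\le\left(1+\sqrt{\frac{q(0)}{a(x)f(x)}}\,\right)(1-\gamma)^n .
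\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:gap}.
\end{proof}

\section{Bounding the Geometric Rate}
\label{sec:rate}

The hypotheses and constants of \cite{bj} are now recalled. Fix $0<\epsilon_\alpha<1$ and $0<K<1/3$, and let
\[
W(x)=\left\{x-t\xi:\ 0<t<K,\ \|\xi\|=1,\ \Big\|\xi-\frac{x}{\|x\|}\Big\|\le\frac{\epsilon_\alpha}{2}\right\}.
\]

\begin{assumption}
\label{assm:cone}
For some $M_p>0$, $f\ge f(x)$ on $W(x)$ whenever $\|x\|>M_p$.
\end{assumption}

\begin{assumption}
\label{assm:slope}
There are $C_1\in\R$, $M_s\ge0$, and a continuous function $f_s$ increasing strictly to infinity, such that the radial slope of $U$ at $x$ is at least $f_s(\|x\|)-C_1$ whenever $\|x\|>M_s$.
\end{assumption}

\begin{assumption}
\label{assm:envelope}
For some non-decreasing $\tilde f$, $|U(x)|\le\tilde f(\|x\|)$ for all $x$.
\end{assumption}

The cone in Assumption~\ref{assm:cone} has its vertex at $x$, as it does in the proofs in \cite{bj}; Example~\ref{ex:vertex} shows that the assumption has to be read this way. Finiteness of $q(0)$ and unboundedness of $f_s$ are implicit in \cite{bj}, where the constants involve $q(0)$ and $f_s^{-1}(v)=\inf\{t\ge0:f_s(t)\ge v\}$.

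Let $p^*=\max f$ and $M^*=M_p\vee M_s$. The half-angle $\beta$ of the cone is given by $\cos\beta=1-\epsilon_\alpha^2/8$. With $e_1$ the first coordinate vector, set
\[
R_\alpha=\frac{K\cos\beta\sin\beta}{1+\sin\beta},\qquad
D=-e_1+\Big[-\frac{R_\alpha}{\sqrt p},\frac{R_\alpha}{\sqrt p}\Big]^p,\qquad
\kappa=Q(0,D),\qquad
\tilde\lambda=1-\frac{\kappa}{1+\epsilon_\alpha}.
\]
Choose positive numbers $\epsilon$, $K_\epsilon$, $\delta$ such that
\begin{equation}
\label{eq:choices}
\epsilon\le\frac18\,\frac{\epsilon_\alpha}{1+\epsilon_\alpha}\,\kappa,\qquad
Q\big(0,B(0,K_\epsilon)^c\big)\le\epsilon,\qquad
\delta<\frac{\epsilon}{q(0)\,|B(0,1)|\,K_\epsilon^{p-1}},
\end{equation}
and any radius
\begin{equation}
\label{eq:Reps}
\Reps\ge\Big[f_s^{-1}\Big(C_1+\frac1\delta\log\frac1\epsilon\Big)\vee M^*\Big]+K_\epsilon .
\end{equation}
The radius $\Reps$ of \cite{bj} is a maximum of four terms. Its first and last terms ensure \eqref{eq:Reps}, so it is an admissible choice. Finally, set
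\begin{gather*}
T=\tilde f(\Reps),\qquad b=3e^{T/2},\qquad d=\frac{2b+\epsilon_\alpha}{1-\tilde\lambda},\\
A=1+2(\tilde\lambda d+b),\qquad \tilde\alpha=\frac{1+d}{1+2b+\tilde\lambda d},\\
\Rmax=f_s^{-1}\big(C_1+\log(2p^*d^2\vee1)\big)\vee M^*,\qquad
\tilde\eta=e^{-2\tilde f(\Rmax)}\,q(\Rmax)\,|B(0,\Rmax)| .
\end{gather*}

\begin{theorem}
\label{thm:main}
Under Assumptions~\ref{assm:q}--\ref{assm:envelope}, RWMH is $(M,\rho)$-geometrically ergodic with
\[
M(x)=4+\frac1{\sqrt{f(x)}},\qquad
\rho=\exp\left\{-\frac{(1-\tilde\lambda)\,\tilde\eta}{2^{p+6}\,T}\right\}.
\]
These satisfy the bounds of \cite[Theorem 3]{bj}. That is,
\begin{equation}
\label{eq:M}
M(x)\le2+\frac{b}{1-\tilde\lambda}+\frac1{\sqrt{f(x)}}
\end{equation}
and, for every $0<r<1$,
\begin{equation}
\label{eq:rho}
1-\inf_{x\in\R^p}a(x)\le\rho\le\max\left\{(1-\tilde\eta)^r,\ \tilde\alpha^{-(1-r)}A^r\right\}.
\end{equation}
\end{theorem}
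\begin{proof}
The cone gives $a\ge\kappa$ outside $B(0,\Rmax)$, and Lemma~\ref{lem:ray} gives $J_{\Rmax}\le8\epsilon$. Proposition~\ref{prop:gap} therefore applies with $R=\Rmax$, $c=1-\tilde\lambda$ and $w=\tilde\eta$. These claims are verified, and the constants compared, in Appendix~\ref{app:main}.
\end{proof}

\begin{remark}
The minorization in \cite{bj} bounds $q(x,y)$ below by $q(\Rmax)$ for $x,y\in B(0,\Rmax)$, although such points may be $2\Rmax$ apart. The midpoint inequality uses only steps of length at most $\Rmax$, so Theorem~\ref{thm:main} holds with $\tilde\eta$ as originally stated. Also, two expressions for $A$ are displayed in \cite{bj}, the second smaller by one. Only $A\ge e$ is used here, so either may be taken.
\end{remark}

\begin{example}
\label{ex:vertex}
The wording of the cone assumption in \cite{bj} would allow the vertex to be just some boundary point of $\{f\ge f(x)\}$. That is not enough for geometric ergodicity. Take $p=2$ and $U(x)=x_1^2+x_1^2x_2^2+x_2^2+\text{const}$, an example from \cite{jarner, roberts} for which Assumptions~\ref{assm:slope} and~\ref{assm:envelope} hold. For large $\|x\|$ the boundary contains a point $y=(s,s)$ with $s>K$. Both coordinates of each point of $W(y)$ lie in $(0,s)$, so $f\ge f(x)$ on $W(y)$. However, $U(t+z_1,z_2)-U(t,0)\to\infty$ as $t\to\infty$ whenever $z_2\ne0$. Hence $a((t,0))\to0$ by dominated convergence, and \eqref{eq:stay} below rules out \eqref{eq:ge}.
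\end{example}

\section{Final Remarks}

The two assumptions on the tails have separate roles in Proposition~\ref{prop:gap}. The slope condition makes $J_R$ small, while the cone only supplies a lower bound on $a$. Any other lower bound on the acceptance probability, such as those in \cite{power}, could be used in place of the cone.

The proof shows that $-\log\rho$ exceeds the best exponent given by the right side of \eqref{eq:rho} by a factor of at least $b/(2^{p+6}T)$. Even so, the rate is very conservative, because $\tilde\eta$ allows for the worst oscillation of $f$ on a large ball.

\appendix

\section{Proofs for Section~\ref{sec:ge}}

\subsection{Proof of Lemma~\ref{lem:ray}}
\label{app:ray}

Use polar coordinates $y=t\omega$. If the ray in direction $\omega$ meets the interior of $B(x,s)$, let $\tau(\omega)$ be the radius at which it leaves. The substitution $v=U(t\omega)-U(x)$ has $dv\ge\ell\,dt$ for $t>R$, so this ray contributes at most
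\[
\frac{\tau(\omega)^{p-1}}{\ell}\int_{\R}e^{-|v|/2}\,dv=\frac4\ell\,\tau(\omega)^{p-1}.
\]
The exit points $\tau(\omega)\omega$ form a radial graph contained in the sphere $\partial B(x,s)$. The area element of such a graph is $\tau^{p-2}(\tau^2+\|\nabla\tau\|^2)^{1/2}d\omega\ge\tau^{p-1}d\omega$. Hence $\int\tau^{p-1}d\omega$ is at most the area of the sphere, which is $p|B(0,s)|/s$. For $p=1$ this last bound just says that there are at most two rays. \qed

\subsection{Proof of Proposition~\ref{prop:gap}}
\label{app:gap}

Note that $c\le1$ and $w\le1$. Let $\langle\cdot,\cdot\rangle_2$ and $\|\cdot\|_2$ refer to real $L^2(F)$, on which $P$ is a self-adjoint contraction. With $k(x,y)=q(x,y)\,(f(x)\wedge f(y))$, the Dirichlet form $\E(h)=\|h\|_2^2-\langle h,Ph\rangle_2$ is
\begin{equation}
\label{eq:dirichlet}
\E(h)=\int a\,h^2\,dF-\iint k(x,y)h(x)h(y)\,dx\,dy=\frac12\iint k(x,y)\big(h(x)-h(y)\big)^2dx\,dy .
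\end{equation}

\emph{The top of the spectrum.} The claim is that $\E(h)\ge\gamma\operatorname{Var}_F(h)$. Adding a constant to $h$ changes neither side, so assume $\int_Bh\,dx=0$. Split $h$ into $u=h\mathbf 1_B$ and $g=h\mathbf 1_{B^c}$.

By \eqref{eq:identity} and the inequality between geometric and arithmetic means,
\[
k(x,y)g(x)g(y)\le q(x,y)\,e^{-|U(y)-U(x)|/2}\;\frac{g(x)^2f(x)+g(y)^2f(y)}2 .
\]
Integrating over $x,y\notin B$ gives
\begin{equation}
\label{eq:outer}
\E(g)\ge\int(a-J_R)\,g^2\,dF\ge c\,\|g\|_2^2 .
\end{equation}
For $x,y\in B$, the midpoint $m=(x+y)/2$ lies in $B$ and within distance $R$ of both points. Use $(h(x)-h(y))^2\le2(h(x)-h(m))^2+2(h(y)-h(m))^2$, symmetry, and $dy=2^p\,dm$ to obtain
\begin{align*}
2|B|\int_Bh^2\,dx&=\iint_{B\times B}\big(h(x)-h(y)\big)^2dx\,dy\\
&\le2^{p+2}\iint_{x,m\in B,\ \|x-m\|\le R}\big(h(x)-h(m)\big)^2dx\,dm
\le\frac{2^{p+3}\,\E(h)}{q(R)\min_Bf}.
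\end{align*}
Thus $\|u\|_2^2\le2^{p+2}\E(h)/w$. Since $\E(g)\le2\E(h)+2\E(u)\le2\E(h)+4\|u\|_2^2$, inequality \eqref{eq:outer} yields
\[
c\operatorname{Var}_F(h)\le\|u\|_2^2+c\,\|g\|_2^2\le2\E(h)+5\|u\|_2^2\le2^{p+5}\,\E(h)/w ,
\]
which is the claim.

\emph{The bottom of the spectrum.} Each one-dimensional projection of $Q(0,\cdot)$ has a symmetric unimodal density, and so is a mixture of uniform laws on centered intervals. As $(\sin t)/t\ge-1/\pi$, the characteristic function of $Q(0,\cdot)$ is at least $-1/\pi$. For $h\in L^2(F)$ and $t>0$, let $h^{(t)}=h\mathbf 1_{\{f>t\}}\in L^2(dx)$. By \eqref{eq:dirichlet}, the identity $f(x)\wedge f(y)=\int_0^\infty\mathbf 1_{\{f(x)>t\}}\mathbf 1_{\{f(y)>t\}}\,dt$, and Plancherel's theorem,
\[
\langle h,Ph\rangle_2\ge\int_0^\infty\!\!\iint q(x,y)\,h^{(t)}(x)h^{(t)}(y)\,dx\,dy\,dt
\ge-\frac1\pi\int_0^\infty\!\!\int h^{(t)}(x)^2\,dx\,dt=-\frac1\pi\|h\|_2^2 .
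\]
Since $1/\pi\le1-\gamma$, the self-adjoint operator $P$ has norm at most $1-\gamma$ on functions of mean zero.

\emph{Starting from a point.} First, $a\ge2\gamma$ everywhere. Outside $B$ this holds because $a\ge c$. For $x\in B$, the ball $B(x/2,R/2)$ lies in $B\cap B(x,R)$, and so $a(x)\ge2^{-p}w$.

Fix $x$ and a Borel set $S$, and let $C=1+\sqrt{q(0)/(a(x)f(x))}$. The functions $h_n=P^n\mathbf 1_S-F(S)$ satisfy $\|h_n\|_2\le\frac12(1-\gamma)^n$. Since $\alpha(x,y)q(x,y)\le q(0)f(y)/f(x)$, the Cauchy--Schwarz inequality gives
\[
\left|\int\alpha(x,y)q(x,y)h_n(y)\,dy\right|\le\sqrt{\frac{a(x)q(0)}{f(x)}}\,\|h_n\|_2\le\frac{a(x)}2\,C(1-\gamma)^n .
\]
The integral on the left equals $h_{n+1}(x)-(1-a(x))h_n(x)$. So if $|h_n(x)|\le C(1-\gamma)^n$, as is true for $n=0$, then
\[
|h_{n+1}(x)|\le\Big(1-\frac{a(x)}2\Big)C(1-\gamma)^n\le C(1-\gamma)^{n+1}.
\]
Induction on $n$ completes the proof. \qed

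\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

\emph{The cone.} The open ball of radius $R_\alpha$, centered on the axis of $W(x)$ at distance $R_\alpha/\sin\beta$ from $x$, lies in $W(x)$. Indeed, it subtends the half-angle $\beta$ at $x$, and its points are within $R_\alpha/\sin\beta+R_\alpha=K\cos\beta<1/3$ of $x$. The cube $D$ lies in $B(-e_1,R_\alpha)$, and $R_\alpha<1/6$, so $D$ lies outside $B(0,5/6)$. Therefore
\[
\kappa\le q(5/6)\,|B(0,R_\alpha)|\le Q(x,W(x))\le a(x)\qquad\text{for }\|x\|>M_p .
\]
The first inequality also gives $\kappa\le5^{-p}q(5/6)|B(0,5/6)|\le5^{-p}$. By \eqref{eq:choices}, $\epsilon\le\kappa/16$, so $D$ cannot lie outside $B(0,K_\epsilon)$. Hence
\begin{equation}
\label{eq:small}
1/\epsilon\ge16\cdot5^p,\qquad K_\epsilon\ge5/6 .
\end{equation}

\emph{The slope.} Let $\ell=K_\epsilon\,\delta^{-1}\log(1/\epsilon)$. By \eqref{eq:choices} and $q(0)|B(0,K_\epsilon)|\ge1-\epsilon$,
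\begin{equation}
\label{eq:ell}
\ell\ge q(0)\,|B(0,K_\epsilon)|\,\frac{\log(1/\epsilon)}{\epsilon}\ge\frac2\epsilon .
\end{equation}
By \eqref{eq:Reps} and Assumption~\ref{assm:slope}, $U$ increases by at least $\ell$ along any ray between the radii $\Reps-K_\epsilon$ and $\Reps$. At the outer end $U\le T$, while at the inner end $U\ge-T$ and $U\ge-\log p^*$. Since $d\ge e^{T/2}$,
\begin{equation}
\label{eq:T}
\ell\le2T,\qquad \ell\le T+\log p^*\le\log(2p^*d^2).
\end{equation}
By the second bound, the radial slope of $U$ is at least $\ell$ outside $B(0,\Rmax)$. Split $J_{\Rmax}(x)$ according to whether $y\in B(x,K_\epsilon)$. Lemma~\ref{lem:ray}, \eqref{eq:ell} and \eqref{eq:small} give, in turn,
\[
J_{\Rmax}(x)\le\epsilon+\frac{4p\,q(0)|B(0,K_\epsilon)|}{\ell K_\epsilon}
\le\epsilon+\frac{4p\,\epsilon}{K_\epsilon\log(1/\epsilon)}\le8\epsilon .
\]
So $a-J_{\Rmax}\ge\kappa-8\epsilon\ge1-\tilde\lambda$ outside $B(0,\Rmax)$. Assumption~\ref{assm:envelope} permits $w=\tilde\eta$, and Proposition~\ref{prop:gap} applies with $\gamma=2^{-p-5}(1-\tilde\lambda)\tilde\eta$.

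\emph{The prefactor.} Crude estimates now suffice, because \eqref{eq:small}--\eqref{eq:T} give $T\ge1/\epsilon\ge16\cdot5^p$. The ball $B(0,K_\epsilon)$ contains a cube of side $p^{-1/2}$, so by \eqref{eq:ell} and \eqref{eq:T},
\[
q(0)\le\frac{\ell}{|B(0,K_\epsilon)|}\le2T\,p^{p/2}\le e^T .
\]
If $\|x\|>M_p$, then $a(x)\ge\kappa\ge1/T$. Otherwise $B(x,K_\epsilon)\subset B(0,\Reps)$, and so $a(x)\ge(1-\epsilon)e^{-2T}$. In both cases $a(x)\ge e^{-3T}$.

Put $s=1/(2T)$ and $V=f(x)^{-1/2}$. A total variation distance is at most one, so it is at most its own $s$th power. Proposition~\ref{prop:gap} therefore gives
\[
\|P^n(x,\cdot)-F\|_{TV}\le\big(1+e^{2T}V\big)^s e^{-s\gamma n}\le(1+eV^s)\,\rho^n\le(4+V)\,\rho^n ,
\]
where the last step uses $V^s\le1+sV$. This proves \eqref{eq:ge}, and \eqref{eq:M} holds because $b\ge3$.

\emph{The upper bound in \eqref{eq:rho}.} From $T\ge16\cdot5^p$ it follows that $2^{p+6}T\le2T^2\le b$. As $d\ge2b/(1-\tilde\lambda)$,
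\[
\rho\le e^{-(1-\tilde\lambda)\tilde\eta/b}\le e^{-2\tilde\eta/d}.
\]
Next, $\tilde\alpha=(1+d)/(1+d-\epsilon_\alpha)$ lies between $1$ and $e^{1/d}$, and $A\ge e$. Hence $\tilde\alpha^{-(1-r)}A^r\ge e^{r-1/d}$, which is at least $e^{-2\tilde\eta/d}$ if $r\ge1/d$ or $\tilde\eta\ge1/2$. In the remaining case, $(1-\tilde\eta)^r\ge e^{-2\tilde\eta r}\ge e^{-2\tilde\eta/d}$.

\emph{The lower bound in \eqref{eq:rho}.} The chain is still at $x$ after $n$ rejections, and $F(\{x\})=0$. Therefore
\begin{equation}
\label{eq:stay}
\|P^n(x,\cdot)-F\|_{TV}\ge P^n(x,\{x\})\ge(1-a(x))^n .
\end{equation}
Comparing with \eqref{eq:ge} and letting $n\to\infty$ gives $\rho\ge1-a(x)$ for every $x$. \qed

\end{document}
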